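\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Mbar}{{\overline M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The modified Fulton conjecture fails for all $n\geq 12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modified Fulton conjecture predicts that every F-nef divisor on $\Mbar_{0,n}$ is a non-negative combination of the canonical class and the boundary divisors. Pixton disproved it for $n=12$ and left open whether it fails for all larger $n$. We show that it does. Moreover, the conjecture cannot be repaired by replacing the canonical class $\psi-2\delta$ by any other class $a\psi-\delta$: it fails whenever $n\geq12$ and $a\geq 4/n$, and for $n\geq171$ it holds only for those $a$ for which it holds for every divisor, F-nef or not. We also prove that any counterexample to the modified Fulton conjecture remains one when marked points are added. The proofs lift tropical curve classes along forgetful maps and work in every characteristic.
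\end{abstract}

\maketitle

\section*{Introduction}

A divisor on the moduli space $\Mbar_{0,n}$ of stable rational curves is called \emph{F-nef} if it has non-negative degree on all one-dimensional boundary strata. Two descriptions of such divisors were proposed in the study of the ample cone of $\Mbar_{g,n}$.
\begin{itemize}
\item[$(\mathrm F_n)$] Every F-nef divisor on $\Mbar_{0,n}$ is equivalent to a non-negative combination $E$ of boundary divisors \cite[Question 0.13]{GKM02}.
\item[$(\mathrm{MF}_n)$] Every F-nef divisor on $\Mbar_{0,n}$ is equivalent to $cK+E$, where $K$ is the canonical class, $c\geq0$ and $E$ is as before.
\end{itemize}
The second, weaker statement is the \emph{modified Fulton conjecture} (see \cite{FG03}, \cite{Gi09}; it is Conjecture 3 in \cite{Pi13}). The term $cK$ is allowed because Mori theory controls the curves on which $K$ is negative (cf.\ \cite{KM13}).

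Both statements hold for $n\leq8$ by \cite{FG03}, \cite{La12} and \cite{FM25}. Pixton \cite{Pi13} found a divisor which violates both of them for $n=12$. He expected that both are false for every $n\geq12$, and proved this for $(\mathrm F_n)$. For $(\mathrm{MF}_n)$ the difficulty is that the canonical class is not compatible with pulling back along forgetful maps. Recently Alexeev \cite{Al26a}, \cite{Al26b} showed that F-nef divisors need not be nef. Since a divisor $cK+E$ need not be nef either, this does not by itself decide $(\mathrm{MF}_n)$ for a given $n$.

In this article we confirm Pixton's expectation (theorem \ref{allN}), and we show that the failure does not depend on the particular slope of $K=\psi-2\delta$. Here $\psi$ is the total cotangent class and $\delta$ is the total boundary. For $a\in\RR$, consider the statement
\begin{itemize}
\item[$(\mathrm{MF}_{n,a})$] Every F-nef divisor on $\Mbar_{0,n}$ is equivalent to $c(a\psi-\delta)+E$ with $c\geq0$ and $E$ as before.
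\end{itemize}
It becomes weaker as $a$ decreases, and $a=1/2$ gives $(\mathrm{MF}_n)$. We prove that it is false for $n\geq12$ and $a\geq4/n$. For $n\geq171$ we determine the exact range (corollary \ref{threshold}):
\[
(\mathrm{MF}_{n,a})\text{ holds}\quad\Longleftrightarrow\quad a<\frac{n-1}{\lfloor n^2/4\rfloor}.
\]
In this range it holds for the trivial reason that \emph{every} divisor has the required form. Behind this is theorem \ref{middle}: there is an F-nef divisor which has a negative coefficient on one of the \emph{middle} boundary divisors, however it is written in terms of the boundary.

Finally, theorem \ref{propagation} shows that $(\mathrm{MF}_{n+1})$ implies $(\mathrm{MF}_n)$. Thus the modified Fulton conjecture holds exactly up to some number of marked points between $8$ and $11$. We do not decide the three remaining cases $n=9,10,11$.

Our divisors are pull-backs of Pixton's divisor. What is new are the curve classes which we test them against. For $n=12$ such a class was found by Pixton, and the description of curve classes by weighted block designs can be found in \cite{FM25}. We lift these classes by letting the new marked points choose a side of each node at random. The link between Hadamard matrices and pairwise independent signs that we use is classical.

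\smallskip
Section \ref{sec:basics} fixes notation and constructs curve classes from random subsets. Section \ref{sec:twelve} recalls Pixton's example, with a proof. In section \ref{sec:adding} we prove the results on $(\mathrm{MF}_{n,a})$, and in section \ref{sec:lifting} we lift arbitrary counterexamples.

\section{Divisors and curve classes}\label{sec:basics}

\subsection{Boundary divisors}\label{boundary}

We work over an algebraically closed field. Divisor and curve classes have real coefficients. Let $N$ be a set of $n\geq4$ labels. A \emph{split} is an unordered partition $I|I^c$ of $N$. It is \emph{stable} if $2\leq|I|\leq n-2$, and then it defines a boundary divisor $\Delta_I=\Delta_{I^c}$ of $\Mbar_{0,N}$. We call $\Delta_I$ a \emph{middle} divisor if $|I|$ equals $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$. An \emph{effective boundary} is a non-negative combination of the $\Delta_I$.

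We use the following standard facts (see \cite{Ke92}, \cite{KM13}, \cite{GKM02}).
\begin{enumerate}
\item[(a)] Linear and numerical equivalence of divisors coincide. The $\Delta_I$ span the space of divisor classes, and the relations among them are generated by
\begin{equation}\label{keel}
\sum_{i,j\in I;\ k,l\notin I}\Delta_I=\sum_{i,k\in I;\ j,l\notin I}\Delta_I
\end{equation}
for pairwise different $i,j,k,l\in N$.
\item[(b)] With sums running through the stable splits, we have
\[
\delta=\sum\Delta_I,\qquad \psi=\sum\frac{|I|(n-|I|)}{n-1}\,\Delta_I,\qquad K=\psi-2\delta .
\]
\item[(c)] The classes of one-dimensional strata, the \emph{F-curves}, correspond to partitions of $N$ into four non-empty parts $A,B,C,D$. Let $h$ be a function on splits which vanishes on the unstable ones. Then the degree of $\sum h(I)\Delta_I$ on such an F-curve is
\begin{equation}\label{Fdegree}
h(AB)+h(AC)+h(AD)-h(A)-h(B)-h(C)-h(D),
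\end{equation}
where $AB$ stands for $A\cup B$.
\item[(d)] Let $N=N_0\sqcup X$ and let $\pi:\Mbar_{0,N}\to\Mbar_{0,N_0}$ forget the labels in $X$. Then $\pi^*\Delta_I=\sum_{Y\subseteq X}\Delta_{I\cup Y}$. The image of an F-curve is an F-curve or a point, so $\pi^*$ preserves F-nefness.
\end{enumerate}

\begin{definition}
A curve class $\gamma$ is \emph{tropical} if $\Delta_I\cdot\gamma\geq0$ for all stable splits.
\end{definition}

The name refers to the fact that the numbers $\Delta_I\cdot\gamma$ are then the weights of a one-dimensional balanced fan on the rays of the space of metric trees. Such a class need not be represented by an algebraic curve. We use it only through the following observation: if $\gamma$ is tropical, $M\cdot\gamma\geq0$ and $L\cdot\gamma<0$, then $L$ is not of the form $cM+E$ with $c\geq0$ and $E$ an effective boundary.

\subsection{Curve classes from random subsets}

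We say that $S\subseteq N$ \emph{separates} $i$ and $j$ if it contains exactly one of them.

\begin{lemma}[Balancing condition]\label{balancing}
Let $w$ be a real function on the subsets of $N$, and let $d_{ij}$ be the sum of $w(S)$ over all $S$ separating $i$ and $j$. Assume that there are numbers $u_i$ with $d_{ij}=u_i+u_j$ for all $i\neq j$. Then there is a unique curve class $\gamma$ with
\[
\Delta_I\cdot\gamma=w(I)+w(I^c)
\]
for all stable splits.
\end{lemma}

\begin{proof}
We have to check the relations \eqref{keel}. Consider the expression $d_{ik}+d_{jl}-d_{ij}-d_{kl}$, which is zero by assumption. The coefficient of $w(S)$ in it depends only on the split which $S$ induces on $\{i,j,k,l\}$. It is $2$ for the split $ij|kl$, it is $-2$ for $ik|jl$, and it is $0$ in all other cases. Hence the expression is twice the difference of the values assigned to the two sides of \eqref{keel}.
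\end{proof}

\begin{definition}
A random subset $S\subseteq N$ is \emph{balanced} if all pairs $i\neq j$ are separated by $S$ with the same probability. In this case $\gamma_S$ denotes the tropical class obtained by applying lemma \ref{balancing} to the distribution of $S$.
\end{definition}

Note that $S$ is allowed to give unstable splits. These take part in the balancing condition, but contribute to no intersection number.

\begin{lemma}\label{expectation}
Let $S\subseteq N$ be balanced, let $N_0\subseteq N$ have at least four elements, and let $h$ be a function on the splits of $N_0$ which vanishes on the unstable ones. Then
\[
\pi^*\Big(\sum h(I)\Delta_I\Big)\cdot\gamma_S=\EE\,h(S\cap N_0).
\]
\end{lemma}

\begin{proof}
By \ref{boundary} (d), the number $\pi^*\Delta_I\cdot\gamma_S$ is the probability that $S\cap N_0$ equals $I$ or $N_0\setminus I$.
\end{proof}

\section{Pixton's divisor}\label{sec:twelve}

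The divisor in this section and its properties are due to Pixton \cite{Pi13}. We include the verification in our normalization.

Let $V=\ZZ/11$ and $N_0=V\cup\{\infty\}$. The eleven translates of $\{1,3,4,5,9\}\subset V$ are called \emph{blocks}. Every non-zero residue is a difference of two elements of this set in exactly two ways. Hence two different blocks have exactly two common points, two different points of $V$ lie in exactly two blocks, and each point of $V$ lies in five blocks.

A subset of $N_0$ is \emph{special} if it has at most six elements and contains a block. This block is unique, because two blocks cover eight points. A split is special if one of its sides is. As any two blocks meet, only one side can be special.

\begin{definition}
For $I\subseteq N_0$ let $k=\min(|I|,12-|I|)$ and put
\[
h(I)=\frac{k(k-1)}{22}-\begin{cases}1&\text{if the split $I|I^c$ is special,}\\0&\text{otherwise.}\end{cases}
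\]
\emph{Pixton's divisor} is $P=\sum h(I)\Delta_I$. For $n\geq12$ we denote by $P_n$ its pull-back to $\Mbar_{0,n}$.
\end{definition}

\begin{proposition}[\cite{Pi13}]\label{Fnef}
The divisor $P$ is F-nef. Hence so is $P_n$ for all $n\geq12$.
\end{proposition}

\begin{proof}
Fix a partition $A,B,C,D$ with sizes $s_1\leq s_2\leq s_3\leq s_4$ in some order. We have $k(k-1)/22=k/2-k(12-k)/22$. The function $|I|(12-|I|)$ counts separated pairs and makes \eqref{Fdegree} vanish, since a pair from two different parts is counted twice with each sign. Evaluating \eqref{Fdegree} for the function $k/2$, we see that the first summand of $h$ contributes
\[
f=\begin{cases}0&\text{if }s_4\geq6,\\ \min(s_1,6-s_4)&\text{if }s_4\leq5.\end{cases}
\]
Let $p$ be the number of special splits among those given by $AB,AC,AD$, and let $r$ be the number among those given by $A,B,C,D$. We have to show $p\leq f+r$.

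First let $s_4\geq6$, say $|D|\geq6$, and assume $p\geq1$. The special sides are among $AB,AC,BC$. Thus $ABC$ is special, which gives $r\geq1$. If its unique block were contained in two of the three sets, it would be contained in a single part, and $|ABC|\geq7$ would follow. Hence $p=1$.

Now let $s_4\leq5$. Then $f\geq1$, so we may assume $p\geq2$. After renaming the parts, $AB$ and $AC$ are special. Call their blocks $Z$ and $Z'$. If $Z=Z'$, then $A=Z$ and $|B|=|C|=1$. In this case $r\geq1$, the third split is not special, and we are done. So we may assume that different special splits among the three have different blocks. Then $A\supseteq Z\cap Z'$ has at least two elements and $|ABC|\geq|Z\cup Z'|=8$. Together with $|AB|,|AC|\leq6$, this shows that all four parts have between two and four elements. Hence $f\geq2$.

It remains to treat $p=3$. Let $Z''$ be the third block. If $AD$ is special, then $12+2|A|=|AB|+|AC|+|AD|\leq18$. The three pairwise intersections of $Z,Z',Z''$ are different two-element subsets of $A$, so $|A|=3$ and equality holds. If $BC$ is special, then $Z\cap Z'\cap Z''=\emptyset$, so the three blocks cover nine points. Thus $18\leq2|ABC|=|AB|+|AC|+|BC|\leq18$. In both cases all parts have three elements, and $f=3$.
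\end{proof}

We need the mean value of $h$ on two random subsets of $N_0$. Let $H$ be uniformly distributed on the twelve sets consisting of the eleven blocks and $V$. (Their sign vectors are the rows of a Paley--Hadamard matrix.) Let $U$ be a uniformly distributed six-element subset of $N_0$.

\begin{lemma}\label{means}
\begin{enumerate}
\item[(a)] $H$ separates each pair with probability $1/2$, and $\EE\,h(H)=-1/12$.
\item[(b)] $U$ separates each pair with probability $6/11$, and $\EE\,h(U)=79/66$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Two points of $V$ are separated by $2(5-2)=6$ blocks. A point of $V$ is separated from $\infty$ by five blocks and by $V$. Moreover $h(V)=0$, and $h$ takes the value $20/22-1=-1/11$ on each block.

(b): The first claim is clear. There are $462$ splits into two sets of size six, and $11\cdot7=77$ of them are special. So the mean value is $30/22-1/6=79/66$.
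\end{proof}

\section{Adding marked points}\label{sec:adding}

In this section $N=N_0\sqcup X$ has $n\geq12$ elements.

\subsection{Independent marked points}

\begin{theorem}\label{allN}
Let $n\geq12$ and $a\geq4/n$. Then the F-nef divisor $P_n$ is not of the form $c(a\psi-\delta)+E$ with $c\geq0$ and $E$ an effective boundary. In particular, the modified Fulton conjecture is false for every $n\geq12$.
\end{theorem}

\begin{proof}
Let $Y$ be a uniformly distributed subset of $X$, independent of $H$, and put $S=H\cup Y$. By lemma \ref{means} (a), every pair in $N$ is separated by $S$ with probability $1/2$. So $S$ is balanced, and lemma \ref{expectation} gives
\[
P_n\cdot\gamma_S=\EE\,h(H)=-\frac1{12}.
\]
It remains to show $(a\psi-\delta)\cdot\gamma_S\geq0$. As $\psi$ is an effective boundary, we may assume $a=4/n$. Consider the random variable
\[
\xi=\frac{4\,|S|(n-|S|)}{n(n-1)}-1 .
\]
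The product $|S|(n-|S|)$ is the number of separated pairs, so its mean is $\frac12\binom n2$. Hence $\EE\,\xi=0$. By \ref{boundary} (b), the intersection number in question is the contribution of the stable splits to $\EE\,\xi$. On an unstable split we have $\xi\leq4/n-1<0$. Therefore the contribution of the stable splits is non-negative.

The last statement is the case $a=1/2$.
\end{proof}

\begin{remark}
For $n=12$, the class $12\gamma_S$ is the one used by Pixton. The twelfth value $V$ of $H$ gives an unstable split and is invisible there. After lifting it produces the stable splits $V\cup Y$ with $Y\neq X$, and these make the lift balanced.
\end{remark}

\subsection{Middle divisors}

Next we distribute the new points in such a way that every split becomes a bisection.

\begin{lemma}\label{completion}
Let $n\geq24$ be even, and let $T\subseteq N_0$ be a random subset which separates each pair with probability $n/(2(n-1))$. Given $T$, let $Y$ be a uniformly distributed subset of $X$ of size $n/2-|T|$. Then $S=T\cup Y$ is balanced.
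\end{lemma}

\begin{proof}
Such subsets $Y$ exist because $n\geq24$. Put $\sigma_i=1$ for $i\in S$ and $\sigma_i=-1$ otherwise. The probability that $i$ and $j$ are separated is $(1-\EE\,\sigma_i\sigma_j)/2$. So the assumption says that $\EE\,\sigma_i\sigma_j=-1/(n-1)$ for different $i,j\in N_0$, and we have to show the same for all other pairs.

We have $\sum_{l\in N}\sigma_l=0$, and the distribution of $S$ is invariant under permutations of $X$. Multiply the sum by $\sigma_i$ with $i\in N_0$ and take means. For any $x\in X$ this gives
\[
0=1-\frac{11}{n-1}+(n-12)\,\EE\,\sigma_i\sigma_x ,
\]
hence $\EE\,\sigma_i\sigma_x=-1/(n-1)$. Multiplying by $\sigma_x$ instead, we obtain for any $y\in X\setminus\{x\}$
\[
0=1-\frac{12}{n-1}+(n-13)\,\EE\,\sigma_x\sigma_y ,
\]
hence $\EE\,\sigma_x\sigma_y=-1/(n-1)$.
\end{proof}

\begin{theorem}\label{middle}
Let $n\geq171$. Then in every expression $P_n=\sum b_I\Delta_I$ with real coefficients, some middle divisor has a negative coefficient.
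\end{theorem}

\begin{proof}
It suffices to find a tropical class which has degree zero on all non-middle boundary divisors and negative degree on $P_n$.

First let $n\geq172$ be even and set $\varepsilon=11/(n-1)$. Let $T$ be distributed like $U$ with probability $\varepsilon$, and like $H$ with probability $1-\varepsilon$. By lemma \ref{means}, each pair is separated by $T$ with probability
\[
\frac{1-\varepsilon}2+\frac{6\varepsilon}{11}=\frac12+\frac{\varepsilon}{22}=\frac n{2(n-1)} .
\]
Lemma \ref{completion} provides a balanced random subset $S$ of size $n/2$ with $S\cap N_0=T$. The class $\gamma_S$ has degree zero on all non-middle divisors, and
\[
P_n\cdot\gamma_S=\EE\,h(T)=-\frac{1-\varepsilon}{12}+\frac{79\,\varepsilon}{66}=\frac{170-n}{12(n-1)}<0 .
\]

If $n\geq171$ is odd, we carry out this construction for $n+1$ labels and then delete one label outside $N_0$. The resulting random subset is still balanced, has size $(n\pm1)/2$, and has the same intersection with $N_0$. So it has the required properties as well.
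\end{proof}

\begin{corollary}\label{threshold}
Put $a_n=(n-1)/\lfloor n^2/4\rfloor$.
\begin{enumerate}
\item[(a)] If $a<a_n$, then every divisor on $\Mbar_{0,n}$ is of the form $c(a\psi-\delta)+E$ with $c\geq0$ and $E$ an effective boundary.
\item[(b)] If $a\geq a_n$ and $n\geq171$, then the F-nef divisor $P_n$ is not of this form.
\end{enumerate}
\end{corollary}

\begin{proof}
The coefficient of $\Delta_I$ in $a\psi-\delta$ is $a|I|(n-|I|)/(n-1)-1$. If $a<a_n$, all these coefficients are negative. So for any divisor $L$ and large $c$, the class $L-c(a\psi-\delta)$ is an effective boundary. If $a\geq a_n$, the coefficients of the middle divisors are non-negative, and theorem \ref{middle} applies.
\end{proof}

For $12\leq n\leq170$, theorem \ref{allN} and corollary \ref{threshold} (a) leave undecided only the interval $a_n\leq a<4/n$, whose length is at most $4/n^2$.

\begin{remark}
In both theorems the obstruction is a strict inequality $P_n\cdot\gamma_S<0$, so it persists when a small ample class is added to $P_n$. Thus in every characteristic there are counterexamples which are positive on all F-curves. Over $\CC$, the main result of \cite{Pi13} states that $P$ is nef. Hence there the counterexamples can be chosen ample.
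\end{remark}

\section{Lifting arbitrary counterexamples}\label{sec:lifting}

The lifts above use the special shape of Pixton's example. For the canonical class there is a lift which works for every tropical class.

\subsection{Weighted designs}

Let $N=W\cup\{\infty\}$ be any set of $n\geq4$ labels. We represent each stable split by its side $I\subset W$, so that $2\leq|I|\leq n-2$. Given numbers $c_I$ for these sets, we write
\[
b=\sum_Ic_I,\qquad r_i=\sum_{I\ni i}c_I\quad(i\in W).
\]
The first statement of the following lemma is well known (cf.\ \cite{FM25}).

\begin{lemma}\label{designs}
There is a curve class $\gamma$ with $\Delta_I\cdot\gamma=c_I$ for all $I$ if and only if the number $d=\sum_{I\ni i,j}c_I$ is the same for all pairs $i\neq j$ in $W$. In this case
\[
K\cdot\gamma=\sum_I(|I|-2)\,c_I-(n-2)\,d .
\]
\end{lemma}

\begin{proof}
Take $l=\infty$ in \eqref{keel} and add the divisors $\Delta_I$ with $i,j,k\in I\subset W$ to both sides. This shows that the condition is necessary.

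Conversely, assume that it holds. In the notation of lemma \ref{balancing} we have $d_{ij}=r_i+r_j-2d$ and $d_{i\infty}=r_i$ for $i,j\in W$. So that lemma applies with $u_i=r_i-d$ and $u_\infty=d$. By \ref{boundary} (b),
\[
\psi\cdot\gamma=\frac1{n-1}\sum_{\{i,j\}\subset N}d_{ij}=\sum_{i\in N}u_i=\sum_I|I|\,c_I-(n-2)\,d .
\]
Subtracting $2\delta\cdot\gamma=2b$ gives the formula.
\end{proof}

\subsection{The lift}

Let $\pi:\Mbar_{0,n+1}\to\Mbar_{0,n}$ forget an additional label $x$.

\begin{proposition}\label{lift}
For every tropical class $\gamma$ on $\Mbar_{0,n}$ there is a tropical class $\gamma'$ on $\Mbar_{0,n+1}$ with
\[
\pi_*\gamma'=\gamma\qquad\text{and}\qquad K_{\Mbar_{0,n+1}}\cdot\gamma'\geq K_{\Mbar_{0,n}}\cdot\gamma .
\]
\end{proposition}

\begin{proof}
We may assume $\gamma\neq0$. Put $c_I=\Delta_I\cdot\gamma$ and $r=\max_ir_i$. Then $0<d\leq r\leq b$. With $\theta=d/r$, define
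\[
c'_{I\cup\{x\}}=\theta c_I,\qquad c'_I=(1-\theta)c_I,\qquad c'_{\{i,x\}}=d-\theta r_i,\qquad c'_W=0,
\]
where $I$ runs through the sets above and $i\in W$. This assigns a non-negative number to each stable split of $N\cup\{x\}$.

The sets containing a given pair in $W$ have total weight $d$. The sets containing $i$ and $x$ have total weight $\theta r_i+(d-\theta r_i)=d$. By lemma \ref{designs} we obtain a tropical class $\gamma'$. We have $\pi^*\Delta_I\cdot\gamma'=c'_I+c'_{I\cup\{x\}}=c_I$, which means $\pi_*\gamma'=\gamma$. Finally, the formula in lemma \ref{designs} gives
\[
K_{\Mbar_{0,n+1}}\cdot\gamma'-K_{\Mbar_{0,n}}\cdot\gamma=\theta b-d=d\Big(\frac br-1\Big)\geq0. \qedhere
\]
\end{proof}

\begin{theorem}\label{propagation}
Let $L$ be a divisor on $\Mbar_{0,n}$ which is not of the form $cK+E$ with $c\geq0$ and $E$ an effective boundary. Then $\pi^*L$ is not of this form on $\Mbar_{0,n+1}$. In particular, $(\mathrm{MF}_{n+1})$ implies $(\mathrm{MF}_n)$.
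\end{theorem}

\begin{proof}
The cone spanned by $K$ and the $\Delta_I$ is polyhedral. By Farkas' lemma there is a tropical class $\gamma$ with $K\cdot\gamma\geq0$ and $L\cdot\gamma<0$. Its lift $\gamma'$ from proposition \ref{lift} is tropical and satisfies $K\cdot\gamma'\geq0$. By the projection formula, $\pi^*L\cdot\gamma'=L\cdot\gamma<0$. This proves the first statement. The second follows because $\pi^*$ preserves F-nefness.
\end{proof}

\begin{corollary}
There is a number $n_0\in\{8,9,10,11\}$ such that the modified Fulton conjecture holds on $\Mbar_{0,n}$ if and only if $n\leq n_0$.
\end{corollary}

\begin{proof}
By \cite{FM25}, every F-nef divisor on $\Mbar_{0,8}$ is an effective boundary. Now apply theorems \ref{allN} and \ref{propagation}.
\end{proof}

\end{document}
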